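\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[Linearity of minimal $L^2$ integrals]
{Linearity of minimal $L^2$ integrals on open Riemann surfaces: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32D15, 30F30, 31A05, 32W05}

\keywords{minimal $L^2$ integral, optimal $L^2$ extension, Suita conjecture, Green function}


\begin{abstract}
In this article, we give a short proof of Guan-Yuan's characterization of the linearity of minimal $L^2$ integrals for finitely many points on an open Riemann surface, and we remove two of its hypotheses. The proof rests on two integrations by parts, and quotes neither the concavity property nor any $L^2$ extension theorem. As an application, we recover the optimal jets $L^2$ extension theorem for finitely many points together with its equality case.
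\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Minimal $L^2$ integrals related to multiplier ideal sheaves were used by Guan-Zhou \cite{GZeff} to make the strong openness property effective. Guan \cite{G16} obtained the sharp form of their result by letting the domain of integration run through the sublevel sets of the weight, and showing that the resulting function is concave in a suitable variable.

\subsection{Concavity, linearity and optimal $L^2$ extension}
\

The concavity property was extended to Lebesgue measurable gains by Guan-Yuan \cite{GY1} and Guan-Mi-Yuan \cite{GMY}. Its extreme case leads to the following question.

\begin{Problem}\label{prob}
For which data is the minimal $L^2$ integral linear?
\end{Problem}

This problem is closely tied to the equality case of the optimal form of the Ohsawa-Takegoshi theorem \cite{OT}, and hence to the Suita conjecture \cite{Suita}. The inequality in that conjecture is due to B\l ocki \cite{Bl13} for planar domains and to Guan-Zhou for open Riemann surfaces; Guan-Zhou \cite{GZ15} also settled the equality case. Other proofs of the sharp inequalities can be found in \cite{BL,Bl17,Chen}, and other approaches to the equality case at one point in \cite{Dong,XZ}.

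On open Riemann surfaces, Problem \ref{prob} was solved for one point in \cite{GM,GY1}, and for finitely many points by Guan-Yuan \cite{GY3}. The proof in \cite{GY3} uses the concavity property, the existence of a common minimizer on all sublevel sets, a change of gain, an optimal jets extension theorem derived from an $L^2$ existence lemma on Stein manifolds, and an obstruction to perturbing the weight. In this article, we prove the same theorem starting only from classical function theory.

\subsection{The characterization of linearity}\label{sec:1.2}
\

Let $\Omega$ be an open Riemann surface with Green function $G_\Omega<0$. Fix a set $Z_0=\{z_1,\dots,z_m\}$ of $m$ distinct points, and write $G_j:=G_\Omega(\cdot,z_j)$. Let $\psi<0$ and $\varphi+\psi$ be subharmonic on $\Omega$ (subharmonic functions are understood to be $\not\equiv-\infty$), and assume that
$$p_j:=\tfrac12\nu(dd^c\psi,z_j)>0\qquad(1\le j\le m),$$
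where the Lelong number is normalized by $\nu(dd^c\log|w|,0)=1$. Let $c$ be a positive function on $(0,+\infty)$ such that $\rho(t):=c(t)e^{-t}$ is nonincreasing and integrable, and put $h(t):=\int_t^{+\infty}\rho$.

For a $(1,0)$ form $F$ we write $|F|^2:=iF\wedge\bar F$. Let $f$ be a holomorphic $(1,0)$ form near $Z_0$. For each $j$, let $\mathcal F_{z_j}$ be an ideal of $\mathcal O_{z_j}$ containing the multiplier ideal $\mathcal I(\varphi+\psi)_{z_j}$, which consists of the germs $g$ with $|g|^2e^{-\varphi-\psi}$ integrable near $z_j$. For $t\ge0$, the \textbf{minimal $L^2$ integral} is
$$G(t):=\inf_F\int_{\{\psi<-t\}}|F|^2e^{-\varphi}c(-\psi),$$
where $F$ runs over the \emph{extensions} of $f$ to $\{\psi<-t\}$. These are the holomorphic $(1,0)$ forms on that set such that the coefficient of $F-f$ at $z_j$ lies in $\mathcal F_{z_j}$ for every $j$.

Let $P:\Delta\to\Omega$ be the universal covering. For harmonic $u$ on $\Omega$, choose $f_u,f_{z_j}\in\mathcal O(\Delta)$ with $|f_u|=P^*e^u$ and $|f_{z_j}|=P^*e^{G_j}$. Deck transformations multiply these functions by unitary characters $\chi_u$ and $\chi_{z_j}$. An invariant function or form on $\Delta$ descends to $\Omega$, and $P_*$ denotes this descent.

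\begin{Theorem}[{see \cite[Theorem 1.8]{GY3}}]\label{thm:main}
Suppose that $0<G(0)<+\infty$. The function $G(h^{-1}(r))$ is linear on $(0,h(0))$ if and only if the following four conditions are satisfied:

$(1)$ $\psi=2\sum_jp_jG_j$;

$(2)$ $\mathcal F_{z_j}=\mathcal I(\varphi+\psi)_{z_j}$ for all $j$, and $\varphi+\psi=2\log|g|+2\sum_jG_j+2u$ for a harmonic function $u$ and some $g\in\mathcal O(\Omega)$ with $\ord_{z_j}g=\ord_{z_j}f$ for all $j$;

$(3)$ $\prod_j\chi_{z_j}=\chi_{-u}$;

$(4)$ the quotient of $f$ by $gP_*\big(f_u(\prod_jf_{z_j})\sum_jp_j\frac{df_{z_j}}{f_{z_j}}\big)$ has the same limit $c_0\in\mathbb C\setminus\{0\}$ at all points of $Z_0$.
\end{Theorem}

In \cite{GY3} it is also assumed that $(\psi-2p_jG_j)(z_j)>-\infty$, and that $e^{-\varphi}c(-\psi)$ is locally bounded away from zero outside a discrete subset of $\{\psi=-\infty\}$. We need neither assumption.

As observed in \cite[Remark 4.10]{GY3}, conditions $(2)$--$(4)$ can be written without characters (we give the proof in Lemma \ref{l:characters}):

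\smallskip
$(*)$ \emph{There are $\gamma\in\mathcal O(\Omega)$ and $c_0\ne0$ such that $\varphi+\psi=2\log|\gamma|$ and, at every $z_j$, the germ of $\gamma$ generates $\mathcal F_{z_j}$ and $f/\gamma$ has a simple pole with residue $c_0p_j$.}

\begin{Remark}\label{rem:min}
Under $(1)$ and $(*)$, we have $G(t)=2\pi|c_0|^2h(t)\sum_jp_j$ for all $t\ge0$, and $c_0\gamma\,\partial\psi$ is the only extension attaining $G(t)$.
\end{Remark}

\subsection{Equality in optimal jets $L^2$ extension}
\

Keep $\Omega,Z_0,\varphi,\psi,c$ as above. Let $w_j$ be a coordinate centered at $z_j$, and let $c_\beta(z_j):=\exp\lim_{z\to z_j}(G_j-\log|w_j|)$ be the logarithmic capacity. Assume that $\frac12\nu(dd^c(\varphi+\psi),z_j)=k_j+1$ with integers $k_j\ge0$, and that
$$\alpha_j:=(\varphi+\psi-2(k_j+1)G_j)(z_j)>-\infty.$$
Take $\mathcal F_{z_j}=\mathcal I(\varphi+\psi)_{z_j}=(w_j^{k_j+1})$ and $f=a_jw_j^{k_j}dw_j$ near $z_j$, where the constants $a_j$ are not all zero.

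\begin{Theorem}[{see \cite[Theorem 1.11]{GY3}}]\label{thm:jets}
The form $f$ has an extension $F$ to $\Omega$ with
\begin{equation}\label{eq:jets}
\int_\Omega|F|^2e^{-\varphi}c(-\psi)\le h(0)\sum_j\frac{2\pi|a_j|^2e^{-\alpha_j}}{p_jc_\beta(z_j)^{2(k_j+1)}}.
\end{equation}
The right-hand side equals $G(0)$ if and only if:

$(1)$ $\psi=2\sum_jp_jG_j$;

$(2)$ $\varphi+\psi=2\log|g|+2\sum_j(k_j+1)G_j+2u$ for a harmonic function $u$ and some $g\in\mathcal O(\Omega)$ without zeros on $Z_0$;

$(3)$ $\prod_j\chi_{z_j}^{k_j+1}=\chi_{-u}$;

$(4)$ the quotient of $f$ by $gP_*\big(f_u(\prod_jf_{z_j}^{k_j+1})\sum_jp_j\frac{df_{z_j}}{f_{z_j}}\big)$ has the same limit $c_0\in\mathbb C\setminus\{0\}$ at all points of $Z_0$.
\end{Theorem}

Infinite sets of points, which are also discussed in \cite{GY3}, are not considered here.

Let us describe the method. After division by a holomorphic function, extensions become meromorphic forms $\omega$ with prescribed principal parts, and $\varphi+\psi$ becomes a subharmonic weight $v$. A length-area inequality (Lemma \ref{l:area}) bounds the integral of $\omega$ from below by its residues. It gives both the sufficiency in Theorem \ref{thm:main} and a lower bound for $G(t)$ as $t\to+\infty$. An inequality for test functions (Lemma \ref{l:test}) gives the matching upper bound for $G(0)$ by duality. The main point is that this inequality has a remainder term. When the two bounds agree, the remainder forces the real function $|\omega/\partial\psi|^2e^{-v}$ to be antiholomorphic, hence constant. This yields the form of the weight, the condition on the characters and the relation between the points all at once.

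Several ideas are borrowed. Comparing the behavior of $G$ at infinity with an optimal extension, and deducing $(1)$ from the monotonicity of $\rho$, follows \cite{GY3}. The length-area method is classical \cite{Ahlfors}. Lemma \ref{l:test} is a twisted Bochner-Kodaira inequality in the spirit of \cite{OT}; its auxiliary functions correspond to the solutions of the differential equations in \cite{Bl13,GZ15}, and its use with a current as right-hand side follows Berndtsson \cite{B96}. Obtaining rigidity from the terms discarded in an $L^2$ estimate is a familiar principle; see \cite{B11}, and \cite{Wang} for the Suita inequality on convex domains. The quotient of the extremal form by $\partial G_\Omega$ appears in \cite{Dong}.

\section{Length-area estimates on open Riemann surfaces}

Besides the basic theory of subharmonic functions and Green functions, we use Weyl's lemma and the following classical facts.

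\smallskip
(F1) Every effective divisor on $\Omega$ is the divisor of a holomorphic function \cite[\S26]{Forster}.

(F2) Every subharmonic function on $\Omega$ is a decreasing limit of smooth subharmonic functions \cite{FN}.

(F3) If $v$ is subharmonic near $0\in\mathbb C$ with Lelong number $\nu$ at $0$, then $v-\lambda\log|w|$ is subharmonic for $\lambda\le\nu$ (Riesz decomposition), and $e^{-v}$ is integrable near $0$ if $\nu<2$ \cite{Skoda}.

(F4) A domain $U\subset\mathbb C$ is non-thin at each of its boundary points \cite[Theorem 3.8.3]{Ransford}. Thus, if $v$ is subharmonic near $\overline U$ and $v<a$ on $U$, then $v\le a$ on $\overline U$.
\smallskip

Let $\omega$ be a holomorphic $(1,0)$ form with isolated singularities, and let $s$ be a compactly supported $C^1$ function such that $\bar s$ is holomorphic near them. Stokes' theorem gives
\begin{equation}\label{eq:res}
\int i\omega\wedge\overline{\partial s}=-2\pi\sum\Res(\bar s\omega).
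\end{equation}

\begin{Lemma}\label{l:area}
Let $\xi$ be a superharmonic function on a Riemann surface $X$, smooth except for finitely many logarithmic poles, with $M:=-\int_X\ddb\xi<+\infty$. Let $t_1<t_2$, and assume that $\{\xi\ge t\}$ is compact for every $t>t_1$. Let $\theta\ge0$ be a continuous function with compact support in $(t_1,t_2)$, and put $I:=\int\theta$. Then
\begin{equation}\label{eq:energy}
\int\theta(\xi)|\partial\xi|^2\le MI.
\end{equation}
If $\omega$ is a meromorphic form on $\{\xi>t_1\}$ whose poles lie in $\{\xi>t_2\}$, then
\begin{equation}\label{eq:area}
4\pi^2I\,\Big|\sum\Res\omega\Big|^2\le M\int\theta(\xi)|\omega|^2.
\end{equation}
\end{Lemma}

\begin{proof}
The function $s:=\int_{t_1}^\xi\theta$ is $C^1$ and has compact support in $\{\xi>t_1\}$. Moreover $0\le s\le I$, $s=I$ on $\{\xi>t_2\}$, and $\partial s=\theta(\xi)\partial\xi$. Hence
$$\int\theta(\xi)|\partial\xi|^2=\int i\partial s\wedge\bar\partial\xi=-\int s\,\ddb\xi\le MI.$$
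By \eqref{eq:res} and the Cauchy-Schwarz inequality,
\[
4\pi^2I^2\Big|\sum\Res\omega\Big|^2=\Big|\int\theta(\xi)\,i\omega\wedge\bar\partial\xi\Big|^2\le MI\int\theta(\xi)|\omega|^2.\qedhere
\]
\end{proof}

For $t\ge0$, let $\Theta_t$ be the set of continuous functions $0\le\theta\le\rho$ with compact support in $(t,+\infty)$. Since $\rho$ is monotone, some sequence in $\Theta_t$ increases to $\rho$ at all but countably many points of $(t,+\infty)$. We write $\theta\uparrow\rho$ for the limit along such a sequence.

From now on, put
$$\tau:=-2\sum_jp_jG_j>0,\qquad p:=\sum_jp_j.$$
Then $-\ddb\tau=2\pi\sum_jp_j\delta_{z_j}$. The form $-\partial\tau$ is holomorphic off $Z_0$ and has a simple pole with residue $p_j$ at $z_j$.

Exhaust $\Omega$ by an increasing sequence of smoothly bounded domains $\Omega_n\Subset\Omega$ containing $Z_0$. The functions $\tau_n:=-2\sum_jp_jG_{\Omega_n}(\cdot,z_j)$, extended by zero, increase to $\tau$, and $\partial\tau_n\to\partial\tau$ off $Z_0$ by Harnack's theorem. The maximum principle on $\Omega_n$, applied to $\tau_n$, shows that $\tau$ is bounded outside every neighborhood of $Z_0$. Applied to $\psi+\tau_n$, which is subharmonic there by (F3), it shows that
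\begin{equation}\label{eq:compare}
\psi+\tau\le0,\qquad\text{and hence}\qquad\rho(-\psi)\le\rho(\tau).
\end{equation}

\begin{Lemma}\label{l:model}
Let $t\ge0$. If $\omega$ is a meromorphic form on $\{\tau>t\}$, holomorphic off $Z_0$, with residue $p_j$ at each $z_j$, then
$$\int_{\{\tau>t\}}|\omega|^2\rho(\tau)\ge2\pi p\,h(t).$$
Equality holds for $\omega=-\partial\tau$.
\end{Lemma}

\begin{proof}
We may assume that the integral is finite. Take $\theta\in\Theta_t$, supported in $(t,t_2)$, and apply Lemma \ref{l:area} to $\xi=\tau_n$ on $\Omega_n$, with $t_1=t$ and $M=2\pi p$:
$$\int\theta(\tau_n)|\partial\tau_n|^2\le2\pi p\int\theta\le\int\theta(\tau_n)|\omega|^2.$$
All the functions $\theta(\tau_n)$ vanish outside $S:=\{\tau>t\}\setminus\{\tau_1>t_2\}$. As $\tau$ is bounded on $S$, we have $\int_S|\omega|^2<+\infty$. Fatou's lemma on the left and dominated convergence on the right therefore allow us to replace $\tau_n$ by $\tau$. Now let $\theta\uparrow\rho$. The level sets of $\tau$ have measure zero, so
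$$\int_{\{\tau>t\}}|\partial\tau|^2\rho(\tau)\le2\pi p\,h(t)\le\int_{\{\tau>t\}}|\omega|^2\rho(\tau).$$
The first inequality does not depend on $\omega$, and the second applies to $\omega=-\partial\tau$.
\end{proof}

\section{Optimal $L^2$ extension and its equality case}

In this section $v$ is any subharmonic function on $\Omega$. For $x>0$, put
$$H(x):=\int_0^x\rho,\qquad K(x):=\int_0^xH.$$
Then $H\le h(0)$ and, since $\rho$ is nonincreasing,
\begin{equation}\label{eq:HK}
H(x)^2=2\int_0^xH\rho\ge2\rho(x)K(x).
\end{equation}
Let $\mathcal D$ be the space of all $s\in C_c^\infty(\Omega)$ such that $\partial s=0$ near $Z_0$.

\begin{Lemma}\label{l:test}
For every $s\in\mathcal D$,
$$\int_\Omega\frac{|\partial s|^2e^v}{\rho(\tau)}\ge\frac{2\pi}{h(0)}\sum_jp_j|s(z_j)|^2e^{v(z_j)}+R(s),$$
where
$$R(s):=\int_\Omega K(\tau)\Big|\partial\Big(\frac s{H(\tau)}\Big)\Big|^2e^v.$$
\end{Lemma}

\begin{proof}
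By (F2) we may assume that $v$ is smooth. Indeed, if $v_n\downarrow v$, the left-hand sides converge by dominated convergence, and the right-hand side is increasing in $v$.

For smooth functions $y$ and $W$, with $W$ real, expanding the derivative gives
$$d\big(ie^W\bar y\,(dy+y\bar\partial W)\big)=e^W\big(|\partial\bar y+\bar y\partial W|^2-|\partial y|^2+|y|^2\ddb W\big).$$
If $y$ has compact support, Stokes' theorem yields the Bochner-Kodaira inequality
\begin{equation}\label{eq:BK}
\int|\partial y|^2e^W\ge\int|y|^2e^W\ddb W.
\end{equation}
By mollification, \eqref{eq:BK} remains true when $y$ and $dW$ are only locally Lipschitz.

Let $\xi>0$ be smooth and superharmonic on $\Omega$. Write $\rho,H,K$ for $\rho(\xi),H(\xi),K(\xi)$, and put $\sigma:=s/H$. Then $H$ is locally Lipschitz, $\partial H=\rho\,\partial\xi$ almost everywhere, and $\partial K=H\partial\xi$. Taking $y=K\sigma$ and $W=v-\log K$ in \eqref{eq:BK}, and using $\ddb v\ge0$, we get
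\begin{equation}\label{eq:BK2}
\int\frac{|\partial(K\sigma)|^2}{K}e^v\ge\int|\sigma|^2e^v\Big[\Big(\frac{H^2}K-\rho\Big)|\partial\xi|^2-H\,\ddb\xi\Big].
\end{equation}
On the other hand, the mixed terms cancel in the difference
$$\frac{|\partial(H\sigma)|^2}{\rho}-\frac{|\partial(K\sigma)|^2}{K}
=\Big(\frac{H^2}\rho-K\Big)|\partial\sigma|^2-\Big(\frac{H^2}K-\rho\Big)|\sigma|^2|\partial\xi|^2.$$
Multiply this identity by $e^v$, integrate, and add \eqref{eq:BK2}. Since $H^2/\rho-K\ge K$ by \eqref{eq:HK}, and $H|\sigma|^2\ge|s|^2/h(0)$, the result is
\begin{equation}\label{eq:smooth}
\int\frac{|\partial s|^2e^v}{\rho}\ge\int K|\partial\sigma|^2e^v+\frac1{h(0)}\int|s|^2e^v(-\ddb\xi).
\end{equation}

Finally take $\xi=\lambda_N(\tau)$, where $\lambda_N$ is smooth and concave, $\lambda_N(x)=x$ for $x\le N$, and $\lambda_N$ is constant for $x\ge N+1$. Let $N\to+\infty$. On each compact subset of $\Omega\setminus Z_0$, in particular on the support of $\partial s$, we eventually have $\xi=\tau$. Also $-\ddb\xi\to2\pi\sum_jp_j\delta_{z_j}$ as distributions. The lemma follows from \eqref{eq:smooth} and Fatou's lemma.
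\end{proof}

\begin{Proposition}\label{p:ext}
Let $b_1,\dots,b_m\in\mathbb C$, and suppose that
\begin{equation}\label{eq:A}
A:=2\pi\sum_{j:\,b_j\ne0}\frac{|b_j|^2e^{-v(z_j)}}{p_j}
\end{equation}
is positive and finite. Then there is a meromorphic form $\omega$ on $\Omega$, holomorphic off $Z_0$, with at most a simple pole of residue $b_j$ at each $z_j$, such that
\begin{equation}\label{eq:ext}
\int_\Omega|\omega|^2e^{-v}\rho(-\psi)\le h(0)A.
\end{equation}
Moreover, for this form the inequality is strict unless $\psi=-\tau$ and there are $q\in\mathcal O(\Omega)$ and $c_0\neq0$ with
\begin{equation}\label{eq:rigid}
v=2\log|q|,\qquad b_j=c_0p_jq(z_j)\ne0\quad(1\le j\le m).
\end{equation}
\end{Proposition}

\begin{proof}
The proof has three steps.

\medskip
\emph{\textbf{Step 1.} Construction of $\omega$.}

Let $\mathcal H$ be the Hilbert space of measurable $(1,0)$ forms with norm $\|\omega\|^2=\int_\Omega|\omega|^2e^{-v}\rho(\tau)$. Its elements are locally square integrable off $Z_0$. For $s\in\mathcal D$, put
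$$Ts:=\frac{e^v}{\rho(\tau)}\partial s\in\mathcal H,\qquad\ell(s):=-2\pi\sum_jb_j\overline{s(z_j)}.$$
By the Cauchy-Schwarz inequality and Lemma \ref{l:test},
\begin{equation}\label{eq:dual}
|\ell(s)|^2\le h(0)A\,\big(\|Ts\|^2-R(s)\big).
\end{equation}
The Riesz representation theorem gives an $\omega$ \emph{in the closure of $T\mathcal D$} such that $\|\omega\|^2\le h(0)A$ and
$$\int i\omega\wedge\overline{\partial s}=\langle\omega,Ts\rangle=\ell(s)\qquad(s\in\mathcal D).$$
By Weyl's lemma, $\omega$ is holomorphic off $Z_0$. Let $w$ be a coordinate centered at $z_j$, and take $\bar s$ to be $w^k$ times a cutoff function. Then \eqref{eq:res} shows that $\Res_{z_j}(w^k\omega)$ is $b_j$ for $k=0$ and is $0$ for $k\ge1$. So $\omega$ has the required poles, and \eqref{eq:ext} follows from \eqref{eq:compare}.

For the rest of the proof, assume that \eqref{eq:ext} is an equality. As $\omega\not\equiv0$, this means that
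\begin{equation}\label{eq:equal}
\|\omega\|^2=h(0)A\qquad\text{and}\qquad\rho(-\psi)=\rho(\tau)\ \text{ almost everywhere}.
\end{equation}

\medskip
\emph{\textbf{Step 2.} Proof of \eqref{eq:rigid}.}

Choose $s_n\in\mathcal D$ with $Ts_n\to\omega$. Both $\ell(s_n)$ and $\|Ts_n\|^2$ tend to $h(0)A$, so \eqref{eq:dual} forces $R(s_n)\to0$. Put $\sigma_n:=s_n/H(\tau)$, and write $\omega=-Q\,\partial\tau$ with $Q$ meromorphic. Then
$$e^{-v}(Ts_n-\omega)=(\sigma_n+Qe^{-v})\,\partial\tau+\frac{H(\tau)}{\rho(\tau)}\,\partial\sigma_n.$$
Let $\Omega'$ be the connected open set obtained by removing $Z_0$ and the zeros of $\partial\tau$ from $\Omega$; the function $Q$ is holomorphic on $\Omega'$. On a compact set $S\subset\Omega'$, the functions $\rho(\tau),H(\tau),K(\tau)$ lie between positive constants. Hence $R(s_n)\to0$ and $Ts_n\to\omega$ give
$$\int_S|\partial\sigma_n|^2e^v\to0,\qquad\int_S|\sigma_n+Qe^{-v}|^2e^v|\partial\tau|^2\to0,$$
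while $\int_S|Q|^2e^{-v}|\partial\tau|^2<+\infty$. By the Cauchy-Schwarz inequality,
$$\bar Q\sigma_n\to-|Q|^2e^{-v}\qquad\text{and}\qquad\partial(\bar Q\sigma_n)=\bar Q\,\partial\sigma_n\to0$$
in $L^1_{\rm loc}(\Omega')$. Thus $\partial(|Q|^2e^{-v})=0$ on $\Omega'$ as a distribution. Being real and not zero, $|Q|^2e^{-v}$ is almost everywhere a constant $c_0^2$, with $c_0>0$.

Put $q:=Q/c_0$. Since $|q|^2=e^v$ almost everywhere, $q$ has no poles. The subharmonic functions $v$ and $2\log|q|$ agree almost everywhere, hence everywhere. Taking residues in $\omega=-c_0q\,\partial\tau$ gives $b_j=c_0p_jq(z_j)$. Now \eqref{eq:A} and Lemma \ref{l:model} read
$$A=2\pi c_0^2\sum_{j:\,b_j\ne0}p_j,\qquad\|\omega\|^2=2\pi c_0^2\,h(0)\sum_jp_j.$$
By \eqref{eq:equal}, no $b_j$ is zero.

\medskip
\emph{\textbf{Step 3.} $\psi=-\tau$.}

Otherwise the subharmonic function $\psi+\tau\le0$ is negative everywhere, so $\psi+\tau\le-\epsilon$ near $z_1$ for some $\epsilon>0$. By \eqref{eq:equal}, $\rho(\tau)\le\rho(\tau+\epsilon)$ almost everywhere near $z_1$. There $\tau=-2p_1\log|w|$ in a suitable coordinate, so $\rho(x)\le\rho(x+\epsilon)$ for almost all large $x$. Integration gives $h(x)\le h(x+\epsilon)$ for large $x$, which is impossible since $\rho>0$.
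\end{proof}

\section{Minimal $L^2$ integrals and principal parts}

In this section we express $G(t)$ through meromorphic forms, estimate it for large $t$, and translate $(*)$ into the language of characters. The notation is that of Section \ref{sec:1.2}.

\subsection{Reduction to meromorphic forms}\label{sec:4.1}
\

Let $w_j$ be a coordinate centered at $z_j$, and let $N_j$ be the integer part of $\frac12\nu(dd^c(\varphi+\psi),z_j)$. By (F3), $w_j^{N_j}\in\mathcal I(\varphi+\psi)_{z_j}$. Hence $\mathcal F_{z_j}=(w_j^{n_j})$ for some $0\le n_j\le N_j$. By (F1), choose $g_0\in\mathcal O(\Omega)$ with divisor $\sum_jn_jz_j$, and put
$$v:=\varphi+\psi-2\log|g_0|,\qquad\omega_0:=f/g_0.$$
Then $v$ is subharmonic by (F3). Let $\mathcal A_t$ be the set of meromorphic forms on $\{\psi<-t\}$ that are holomorphic off $Z_0$ and have the same principal parts as $\omega_0$ on $Z_0$. The extensions of $f$ are the forms $g_0\omega$ with $\omega\in\mathcal A_t$, so
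\begin{equation}\label{eq:G}
G(t)=\inf_{\omega\in\mathcal A_t}\int_{\{\psi<-t\}}|\omega|^2e^{-v}\rho(-\psi).
\end{equation}
The substitution $\gamma=g_0q$ shows that $(*)$ holds if and only if $\omega_0$ has simple poles on $Z_0$ whose residues $b_j$ satisfy \eqref{eq:rigid} for some $q\in\mathcal O(\Omega)$ and $c_0\ne0$.

\subsection{A lower bound at infinity}

\begin{Proposition}\label{p:lower}
Suppose that $\kappa:=\liminf_{t\to+\infty}G(t)/h(t)$ is finite. Then $\omega_0$ has at most simple poles on $Z_0$, and the number $A$ defined by \eqref{eq:A} with $b_j=\Res_{z_j}\omega_0$ satisfies $A\le\kappa$.
\end{Proposition}

\begin{proof}
Let $J$ be the set of $j$ for which $z_j$ is a pole of $\omega_0$. For $j\in J$, let $b_jw_j^{-l_j-1}dw_j$ be the leading term of $\omega_0$, so that $b_j\ne0$ and $l_j\ge0$. Put $\mu:=\ddb\psi$ and $D_j:=\{|w_j|<r\}$, with $r$ so small that these discs have disjoint closures.

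For almost every such $r$, the function $\psi$ is bounded below on each $\partial D_j$. Indeed, near $z_j$ it is a harmonic function plus a potential $\frac1\pi\int\log|w_j-\zeta|\,d\mu(\zeta)$ over a fixed disc. On $\partial D_j$ this potential is at least $\frac1\pi\int\log\big|r-|\zeta|\big|\,d\mu(\zeta)$, which is integrable in $r$ by Fubini's theorem. Fix such an $r$, and let $t$ be so large that $\psi>-t$ on every $\partial D_j$.

Take $\omega\in\mathcal A_t$, $j\in J$ and $\theta\in\Theta_t$, and choose $t<t_1<t_2$ with $\theta$ supported in $(t_1,t_2)$. Let $U\subset D_j$ be the component of $\{\psi<-t_1\}$ containing $z_j$. Then $\psi\ge-t_1$ on $\partial U$, and $\overline U\subset\{\psi<-t\}$ by (F4). Let $\psi_n\downarrow\psi$ be the usual regularizations by convolution near $\overline{D_j}$. We have $-\psi_n\le t_1$ on $\partial U$ and, for large $n$, $-\psi_n>t_2$ on a fixed neighborhood of $z_j$. So \eqref{eq:area} applies to $\xi=-\psi_n$ on $U$ and to the form $w_j^{l_j}\omega$:
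$$4\pi^2|b_j|^2\int\theta\le\Big(\int_U\ddb\psi_n\Big)\int_U\theta(-\psi_n)|w_j^{l_j}\omega|^2.$$
As $n\to+\infty$, the upper limit of the first factor on the right is at most $\mu(\overline{D_j})$. The second factor converges by bounded convergence, because $\omega$ is bounded on $\overline U$ away from $z_j$. Using $\theta\le\rho$ and then letting $\theta\uparrow\rho$, we obtain
$$4\pi^2|b_j|^2h(t)\le\mu(\overline{D_j})\,r^{2l_j}e^{\sup_{D_j}v}\int_{D_j\cap\{\psi<-t\}}|\omega|^2e^{-v}\rho(-\psi).$$
This holds for all $j\in J$, all $\omega\in\mathcal A_t$ and all large $t$, so \eqref{eq:G} gives
$$\kappa\ge\sum_{j\in J}\frac{4\pi^2|b_j|^2e^{-\sup_{D_j}v}}{r^{2l_j}\mu(\overline{D_j})}.$$
Let $r\to0$. Then $\mu(\overline{D_j})\to2\pi p_j$ and $\sup_{D_j}v\to v(z_j)$. Hence every $l_j$ is zero, and $\kappa\ge A$.
\end{proof}

\subsection{Characters}

\begin{Lemma}\label{l:characters}
Let $k_j$ be integers with $0\le k_j\le\ord_{z_j}f$. Condition $(*)$ holds if and only if $\mathcal F_{z_j}=\mathcal I(\varphi+\psi)_{z_j}$ for all $j$ and there are $g\in\mathcal O(\Omega)$, a harmonic function $u$ and $c_0\ne0$ such that
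\begin{gather*}
\varphi+\psi=2\log|g|+2\sum_j(k_j+1)G_j+2u,\qquad\prod_j\chi_{z_j}^{k_j+1}=\chi_{-u},\\
\lim_{z\to z_l}\frac{f}{gP_*\big(f_u(\prod_jf_{z_j}^{k_j+1})\sum_jp_j\frac{df_{z_j}}{f_{z_j}}\big)}=c_0\qquad(1\le l\le m).
\end{gather*}
In that case $\ord_{z_j}g=\ord_{z_j}f-k_j<+\infty$.
\end{Lemma}

\begin{proof}
Note that $\sum_jp_j\,df_{z_j}/f_{z_j}=-P^*\partial\tau$. If the listed conditions hold, then $\gamma:=gP_*(f_u\prod_jf_{z_j}^{k_j+1})$ is well defined and $\varphi+\psi=2\log|\gamma|$. So $\gamma$ generates $\mathcal I(\varphi+\psi)_{z_j}$. The denominator in the limit is $-\gamma\,\partial\tau$, and the limit says exactly that $f/\gamma$ has a simple pole with residue $c_0p_l$ at $z_l$. This proves $(*)$ and the formula for the orders.

Conversely, assume $(*)$. Then $\mathcal F_{z_j}=\mathcal I(\varphi+\psi)_{z_j}$ and $\ord_{z_j}\gamma=\ord_{z_j}f+1$. By (F1), choose $B\in\mathcal O(\Omega)$ with divisor $\sum_j(k_j+1)z_j$. Then $g:=\gamma/B$ is holomorphic, $u:=\log|B|-\sum_j(k_j+1)G_j$ is harmonic, and the first identity holds. The functions $f_u\prod_jf_{z_j}^{k_j+1}$ and $P^*B$ have the same modulus, so they differ by a unimodular constant factor. This gives the identity of characters. It also shows that the denominator is $-\gamma\,\partial\tau$ times that factor, which gives the limits.
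\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Remark \ref{rem:min}}

By Lemma \ref{l:characters} with all $k_j=0$, conditions $(2)$--$(4)$ together are equivalent to $(*)$.

We begin with the necessity. Restricting an extension with finite integral on $\Omega$ shows that $G(t)\to0$ as $t\to+\infty$. So linearity means that $G(t)=\kappa h(t)$ for all $t>0$ and some constant $\kappa$. Since $G(t)\le G(0)$, we have $\kappa h(0)\le G(0)$. By Proposition \ref{p:lower}, $\omega_0$ has at most simple poles on $Z_0$ and $A\le\kappa$. Moreover $A>0$, for otherwise $0\in\mathcal A_0$ and $G(0)=0$. The form $\omega$ of Proposition \ref{p:ext} belongs to $\mathcal A_0$, and therefore
$$h(0)A\le h(0)\kappa\le G(0)\le\int_\Omega|\omega|^2e^{-v}\rho(-\psi)\le h(0)A.$$
Thus \eqref{eq:ext} is an equality. Proposition \ref{p:ext} gives $\psi=-\tau$ and \eqref{eq:rigid}, which by Section \ref{sec:4.1} are $(1)$ and $(*)$.

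For the sufficiency, assume $(1)$ and $(*)$, and let $t\ge0$. Write an extension of $f$ to $\{\psi<-t\}=\{\tau>t\}$ as $F=c_0\gamma\omega$. Then $\omega$ is meromorphic with residue $p_j$ at $z_j$, and
$$\int_{\{\psi<-t\}}|F|^2e^{-\varphi}c(-\psi)=|c_0|^2\int_{\{\tau>t\}}|\omega|^2\rho(\tau).$$
If this integral is finite, then $\omega$ has no pole off $Z_0$, and Lemma \ref{l:model} bounds the integral from below by $2\pi|c_0|^2p\,h(t)$. The bound is attained by $F=c_0\gamma\,\partial\psi$, which is an extension because $c_0\partial\psi-f/\gamma$ is holomorphic near $Z_0$. Hence $G(t)=2\pi|c_0|^2p\,h(t)$, and Theorem \ref{thm:main} is proved.

The extensions with finite integral form a convex set, so the minimizer is unique by the parallelogram law. This completes the proof of Remark \ref{rem:min}. \qed

\section{Proof of Theorem \ref{thm:jets}}

We use Section \ref{sec:4.1}, where now $n_j=k_j+1$. If $d_jw_j^{k_j+1}$ is the leading term of $g_0$ at $z_j$, then $\omega_0$ has at most a simple pole there, with residue $b_j=a_j/d_j$, and
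$$e^{v(z_j)}=e^{\alpha_j}c_\beta(z_j)^{2(k_j+1)}|d_j|^{-2}.$$
So the right-hand side of \eqref{eq:jets} is $h(0)A$, and $F=g_0\omega$ satisfies \eqref{eq:jets} when $\omega$ is the form of Proposition \ref{p:ext}.

If $G(0)=h(0)A$, then \eqref{eq:ext} is an equality, so $(1)$ and $(*)$ hold. Conversely, $(1)$ and $(*)$ give $A=2\pi|c_0|^2p$ by \eqref{eq:rigid}, and then $G(0)=h(0)A$ by Remark \ref{rem:min}. Finally, $(*)$ is equivalent to conditions $(2)$--$(4)$ of Theorem \ref{thm:jets} by Lemma \ref{l:characters}, since $\ord_{z_j}f=k_j$ whenever this order is finite. \qed

\end{document}
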